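# Decidability of Distributed Architectures Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distributed synthesis, a specification is *external* if it constrains the inputs and outputs of a network but not its internal wires. When internal wires may be constrained, the architectures with a decidable synthesis problem are characterised by a simple graph criterion. For external specifications only partial criteria are known. We prove that no effective criterion exists: it is undecidable whether a given architecture has a decidable synthesis problem. This holds for acyclic architectures with Boolean wires and delays at most one, for arbitrary and for finite-state strategies. We also answer a question of Gastin, Sznajder and Zeitoun by giving a well-connected architecture on which synthesis from robust LTL specifications is undecidable.

The proofs use clause systems, which can be written as sentences of QCTL\*ᵢᵢ, the logic of Berthon, Maubert, Murano, Rubin and Vardi in which each propositional quantifier carries an observation. We compile these sentences into networks, so that each quantifier becomes the choice of which bit to send on a wire. If the compiled sentence is true, synthesis reduces to the decidable hierarchical fragment of the logic. If it is false, external specifications can control two wires with incomparable observations.

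## I. Introduction

Distributed synthesis asks for one program per process of a synchronous network, such that the programs together satisfy a temporal specification. Pnueli and Rosner [1] showed that the problem is undecidable for some architectures and decidable for pipelines. Since then, a basic question has been to determine which architectures are decidable.

The answer depends on what a specification may mention. If it may mention every variable, the question was settled by Finkbeiner and Schewe [2], after work of Kupferman and Vardi [3]. An architecture is then decidable exactly when it has no *information fork*, which can be checked in polynomial time. In the original setting of [1], however, specifications are *external*: they relate outputs to inputs and leave the use of internal wires to the implementation. The fork criterion fails in this setting, because processes may use these wires to share what they know.

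The strongest results we know for external specifications are those of Gastin, Sznajder and Zeitoun [4]. They call an architecture *well-connected* if each output can be sent, as early as possible, all the inputs connected to it. It is *uniformly* well-connected if one memoryless routing does this for all outputs at once. They prove that a uniformly well-connected architecture is decidable exactly when the sets of inputs connected to its outputs form a chain, and that this criterion fails without uniformity. They also prove that uniformly well-connected architectures are always decidable for *robust* specifications, which constrain each output separately. They leave the general classification open, and they ask whether robust specifications remain decidable on all well-connected architectures.

We settle both problems. First, no algorithm recognises the decidable architectures. With arbitrary strategies they are not even recursively enumerable, so no effective list of sufficient conditions covers them all. This holds in the model of [4] with delays 0 and 1, and also when every process has delay 1. Second, robust specifications are undecidable on a fixed well-connected architecture without delays.

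One step of our proof uses the work of Berthon, Maubert, Murano, Rubin and Vardi on Strategy Logic with imperfect information [5]. They replace strategies by quantified propositions, each annotated with the components of the state that it may observe. They show that the resulting logic, QCTL\*ᵢᵢ, is decidable on formulas whose observations are hierarchical. We use their translation for our decidability result. Our main construction translates clause systems, which can be written in their logic, into wires.

A proposition becomes a wire that receives two data bits and can forward only one. A clause becomes a receiver that can recover its data only if some literal is true. The network can then deliver all inputs to all receivers exactly when a given sentence holds. In that case the internal wires can be forgotten. Otherwise some receiver must lose data, and a specification that says which receivers must succeed thereby constrains internal wires that it cannot name.

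**Related work.** Madhusudan and Thiagarajan [6] classify architectures for specifications that are local to each process and may mention its channels. Later work obtains decidability from hierarchies that change over time [7], or changes the communication model to full-information protocols [8] or message adversaries [9]. These works do not address the classification of fixed-bandwidth architectures under external specifications.

Several of our gadgets have precedents in network coding. Rasala Lehman and Lehman [10] encode colouring and satisfiability in the choice of a code. The scarcity of binary codes for two bits is used there, and in the undecidable example of [4]. Li [11], [12] proves undecidability of network coding when an alphabet size is existentially quantified, and [11] uses switches and counting constraints similar in spirit to ours. Here all alphabets are binary, and the unbounded resource is the memory of the processes. The problem in Section III-D is a variant of the consensus games of Berwanger and van den Bogaard [13].

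**Outline.** Section II defines the problem and states the results. Section III recalls QCTL\*ᵢᵢ, derives the decidability result that we need, and introduces clause systems. Section IV compiles clause systems into architectures. Section V proves the main theorems.

## II. Synthesis from external specifications

We use the model of [4], restricted to Boolean variables and without its fixed initial valuation, which only shifts time by one round.

### A. Notation

Let $\mathbb B=\{0,1\}$. Rounds are numbered from 0, and $v[t]$ is the value of variable $v$ in round $t$. For a finite set $I$ of variables, an *$I$-history* is a nonempty finite word over $\mathbb B^I$. For $J\subseteq I$, a function on $I$-histories is *$J$-uniform* if it agrees on any two histories with the same length and the same projection on $J$.

A *fibre* of a map is the preimage of a point. For a Boolean function $f$, we write $\pm f$ for either $f$ or its negation.

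Turing machines are deterministic and start on a blank one-way tape. They accept, reject or run forever. We use the classical fact that no decidable set contains all accepting machines and no rejecting machine [14].

### B. Architectures

**Definition 1 (Architecture).** An *architecture* consists of finitely many Boolean variables and processes. Each process reads some variables, writes some variables, and has a *delay* in $\mathbb N$. Each variable has at most one writer, and the graph of reads and writes is acyclic. Variables without a writer are *inputs*, and their set is $\mathit{In}$. Written variables without a reader are *outputs*. The others are *internal*.

**Strategies.** Let $v$ be written by a process of delay $d$. A *strategy* for $v$ gives $v[t]$ as a function of $t$ and of the values read by that process in rounds $0,\dots,t-d$. It is *finite-state* if a finite Mealy machine computes it. It is *memoryless* if it applies a fixed function to the values read in round $t-d$, and is constant for $t<d$. A *profile* has a strategy for every written variable.

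**Latencies and views.** The *latency* $\ell(x,y)$ from an input $x$ to an output $y$ is the least sum of delays on a path from $x$ to $y$. The set $\mathrm{view}(y)$ consists of the inputs with a path to $y$. By induction along the graph, under every profile $y[t]$ depends only on $t$ and on the values

$$x[s]\qquad\text{with } x\in\mathrm{view}(y) \text{ and } s\le t-\ell(x,y). \tag{1}$$

**Routings.** A *routing* has a strategy for every internal variable. It *serves* the output $y$ if, for each $x\in\mathrm{view}(y)$, the writer of $y$ has a strategy that produces $x[t-\ell(x,y)]$ in every round $t\ge\ell(x,y)$. We call these strategies *decoders*. An architecture is:

- *well-connected* if each output is served by some memoryless routing;
- *uniformly well-connected* if one memoryless routing serves all outputs;
- *routable* if one routing, with arbitrary memory, serves all outputs.

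**Example 1** (after [4], [10]). Four processes read inputs $a,b$ and write one wire each. For each pair of wires, a further process reads that pair and writes an output. All delays are 0. This architecture is well-connected, since any given pair of wires can carry $a$ and $b$. It is not routable. In round 0 every pair of wires would have to determine $(a,b)$, so each wire would carry $\pm a$, $\pm b$ or $\pm(a\oplus b)$. Two of the four would then agree up to negation.

### C. Specifications

A *specification* is a CTL\* formula over the inputs and outputs. A profile labels each $\mathit{In}$-history with the inputs and outputs of its last round. It *realises* $\varphi$ if, in this labelled tree, $\varphi$ holds at every history of length one. An LTL formula $\psi$ is read as $\mathbf A\psi$.

A specification is *robust* if it is a finite disjunction of formulas $\bigwedge_y\varphi_y$, where $y$ ranges over the outputs and $\varphi_y$ mentions only $y$ and $\mathrm{view}(y)$. Ours will have a single disjunct.

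### D. Decidable architectures

The *synthesis problem* of a fixed architecture asks whether a given specification is realised by some profile. The *finite-state synthesis problem* asks for a profile of finite-state strategies. Our main result is the following.

**Theorem 1.** *From a Turing machine $M$ one can compute a well-connected architecture $\mathcal A_M$, with delays in $\{0,1\}$ and all views equal to $\mathit{In}$, such that:*

1. *If $M$ does not reject, then $\mathcal A_M$ is routable and its synthesis problem is decidable. If $M$ accepts, then moreover every realisable specification has a finite-state realisation.*
2. *If $M$ rejects, then $\mathcal A_M$ is not routable, and both its synthesis problems are undecidable, already for robust LTL specifications.*

The proof is in Section V. The classification problem is settled as a consequence.

**Corollary 1.** *It is undecidable whether a given architecture has a decidable synthesis problem. This holds for LTL or CTL\*, for all specifications or only robust ones, and for arbitrary or finite-state strategies. With arbitrary strategies, the decidable architectures are not recursively enumerable. Neither are the routable architectures.*

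*Proof.* In each variant, the set of machines $M$ for which $\mathcal A_M$ is decidable contains all accepting machines and no rejecting one. Hence it is undecidable. With arbitrary strategies, $\mathcal A_M$ is decidable iff it is routable iff $M$ does not reject. The machines that do not reject are not recursively enumerable. ∎

Theorem 1 already answers the question of [4] on robust specifications. For that question, delays are unnecessary.

**Theorem 2.** *There is a well-connected architecture, with all delays 0 and all views equal to $\mathit{In}$, for which both synthesis problems are undecidable on robust LTL specifications.*

## III. Architectures and QCTL\* with imperfect information

### A. The logic

We need QCTL\*ᵢᵢ [5] only on the tree $(\mathbb B^I)^*$, for a finite set $I$. The root is the empty word, and each history is labelled by its last letter. In the terms of [5], this tree is the unfolding of the compound Kripke structure with one Boolean component per element of $I$ and all transitions.

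The logic extends CTL\* with formulas $\exists^J p.\,\varphi$, for $J\subseteq I$. Such a formula holds if $\varphi$ holds for some $J$-uniform labelling of the tree by $p$. A formula is *hierarchical* if $J\subseteq J'$ whenever a quantifier $\exists^{J'}$ lies in the scope of a quantifier $\exists^J$.

**Theorem 3** ([5, Section IV]). *Given $I$ and a hierarchical formula, one can decide whether the formula holds at the root of $(\mathbb B^I)^\ast$.*

### B. Routable architectures

The next proposition extends the decidability theorem of [4] from memoryless to arbitrary routings. The tables in its proof are a standard way to handle delayed information (see [15]). Theorem 1 uses only the case of equal views.

**Proposition 1.** *If an architecture is routable and its views are totally ordered by inclusion, then its synthesis problem is decidable. If moreover all views equal $\mathit{In}$, and the routing and decoders are finite-state, then every realisable specification has a finite-state realisation.*

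*Proof.* Call a family of functions *timely* if it gives each output value $y[t]$ in terms of $t$ and the values (1). Every profile induces a timely family. Conversely, every timely family is induced by a profile: keep the routing, and let the writer of $y$ obtain the values (1) from its decoders. So it suffices to decide whether some timely family satisfies the specification $\varphi$.

Let $D$ be the largest finite latency. The *window* of $y$ in round $t$ is the tuple of values $x[t+j]$ with $x\in\mathrm{view}(y)$ and $1\le j\le D-\ell(x,y)$. A *table* for $y$ is a map from windows to $\mathbb B$. The value $y[t+D]$ may depend exactly on this window and on the values of $\mathrm{view}(y)$ in rounds $0,\dots,t$. A timely family therefore amounts to:

- one of finitely many timely rules $\iota$ for the rounds before $D$, and
- for each output $y$, a $\mathrm{view}(y)$-uniform labelling of histories by tables.

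Encode the tables for $y$ by a tuple $T_y$ of propositions. Let $\psi_\iota$ say that the outputs follow $\iota$ in the first $D$ rounds. Let $\psi$ say that each output, $D$ rounds from now, equals its current table applied to its current window. Both are LTL formulas whose only temporal operator is $\mathbf X$. List the outputs $y_1,\dots,y_n$ by increasing view. Then $\varphi$ is realisable iff the root of $(\mathbb B^{\mathit{In}})^*$ satisfies

$$\exists^{\mathrm{view}(y_1)}T_{y_1}\cdots\exists^{\mathrm{view}(y_n)}T_{y_n}\;\exists^{\mathit{In}}y_1\cdots\exists^{\mathit{In}}y_n.\ \Big(\mathbf{AX}\varphi\wedge\bigvee_\iota\mathbf{AX}(\psi_\iota\wedge\mathbf G\psi)\Big).$$

This formula is hierarchical, so Theorem 3 applies. The procedure does not need to know the routing.

If all views equal $\mathit{In}$, the quantifiers are unrestricted. Every nonempty MSO-definable set of labellings of a full finitely branching tree contains one computed by a finite automaton [16]. So we may assume that a finite automaton computes the tables. Using its decoders and a bounded buffer, the writer of $y$ runs this automaton $D$ rounds behind and applies the resulting table. This is a finite-state strategy. ∎

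### C. Clause systems

We now define the sentences that we will compile. Fix three *controls* $C=\{c_1,c_2,c_3\}$. From here on, "history" means $C$-history.

**Definition 2 (Clause system).** A *clause system* $\Phi$ consists of:

- a finite set of propositions, each with an observation $\mathrm{obs}(p)\subseteq C$, including three *mirrors* $m_1,m_2,m_3$ with $\mathrm{obs}(m_i)=\{c_i\}$;
- a finite set of *clauses*. A clause is a nonempty disjunction of *present literals* $p,\neg p$ and *past literals* $\mathbf Yp,\mathbf Y\neg p$, in which no proposition occurs twice.

A *labelling* $\lambda$ gives each proposition $p$ an $\mathrm{obs}(p)$-uniform Boolean function $\lambda_p$ on histories. It is *regular* if finite automata compute these functions. At a history $h$, present literals are evaluated at $h$, and past literals at $h$ without its last letter. All past literals are true when $|h|=1$.

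A labelling is *faithful* if $\lambda_{m_i}(h)$ is always the last value of $c_i$ in $h$. The existence of a faithful labelling that satisfies all clauses everywhere is expressed by the QCTL\*ᵢᵢ sentence

$$\exists^{\mathrm{obs}(p_1)}p_1\cdots\exists^{\mathrm{obs}(p_n)}p_n.\ \mathbf{AXG}\Big(\bigwedge_i(m_i\leftrightarrow c_i)\wedge\bigwedge_\kappa\kappa'\Big).$$

Here $\kappa'=\kappa$ for a clause without past literals. Otherwise $\kappa'$ is obtained by putting $\mathbf X$ before the present literals and erasing $\mathbf Y$. This sentence need not be hierarchical.

The task of delivering all inputs is symmetric under exchanging the two values of an input, so it cannot enforce faithfulness. It will enforce a weaker property. A labelling is *separating* if $\lambda_{m_i}(h\alpha)\ne\lambda_{m_i}(h\alpha')$ for every $i$, every possibly empty $h$, and all letters $\alpha,\alpha'$ that differ on $c_i$.

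**Lemma 1.** *For every separating labelling $\lambda$ there is a faithful labelling $\lambda'$ such that every clause true everywhere under $\lambda$ is true everywhere under $\lambda'$. Moreover, $\lambda'_p=\lambda_p$ whenever $\mathrm{obs}(p)=\emptyset$.*

*Proof.* Let $\theta(h)$ be the sequence of values of $(m_1,m_2,m_3)$ along the nonempty prefixes of $h$, seen as a history. Its $i$-th component depends only on the $i$-th component of $h$. Since $\lambda$ is separating, induction on length shows that $\theta$ acts on each component as a bijection preserving lengths and prefixes. The same then holds for $\theta^{-1}$.

Put $\lambda'_p=\lambda_p\circ\theta^{-1}$. These functions are $\mathrm{obs}(p)$-uniform, and $\lambda'$ is faithful. A clause holds at $\theta(h)$ under $\lambda'$ iff it holds at $h$ under $\lambda$. Finally, if $\mathrm{obs}(p)=\emptyset$ then $\lambda_p$ depends only on length, so it is unchanged. ∎

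### D. An undecidable labelling problem

Let $\Gamma=\{q,\ \neg q,\ \neg q\vee p,\ \neg p\vee q\}$. Suppose we are given, for each $\gamma\in\Gamma$, a set $L_\gamma$ of pairs of nonempty binary words of equal length. A *solution* is a pair of sets $P,Q\subseteq\mathbb B^+$ such that, for every $\gamma$ and every $(u,v)\in L_\gamma$, the clause $\gamma$ is true when $p$ means $u\in P$ and $q$ means $v\in Q$.

**Lemma 2.** *From a machine $M$ one can compute first-order definable languages $L^M_\gamma$ over $\mathbb B^2$, for $\gamma\in\Gamma$, that have a solution iff $M$ does not reject. If $M$ accepts, they have a solution with $P$ and $Q$ regular.*

*Proof.* Write configurations with the state just before the scanned cell, and pad them with blanks. Steps of $M$ are then given by finitely many length-preserving rewriting rules, each with a state in its left-hand side.

Number the tape symbols and states from $0$ to $k$, with $0$ for the blank, and encode $j$ by the block $01^j0^{k+1-j}$. In a sequence of blocks followed by zeros, the factor $01$ occurs only at the start of a nonblank block. So encoded rules can apply only at block boundaries.

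Call a word *initial* if it is the block of the initial state followed by zeros. Call it *rejecting* if it contains the block of the rejecting state. Define the languages as follows.

| $\gamma$ | $(u,v)\in L^M_\gamma$ iff |
|---|---|
| $q$ | $v$ is initial |
| $\neg q$ | $v$ is rejecting |
| $\neg q\vee p$ | $u=v$ |
| $\neg p\vee q$ | one encoded rule rewrites $u$ into $v$ |

All four conditions are first-order definable over the order of positions.

Let $Z$ be the set of words reachable from initial words. It contains a rejecting word iff $M$ rejects. Every solution has $Z\subseteq Q$, by induction on the number of rewriting steps. So there is no solution if $M$ rejects. Otherwise $P=Q=Z$ is a solution.

If $M$ accepts, it visits finitely many cells. Then $Z=Z_0\cup Z_10^*$ for finite sets $Z_0$ and $Z_1$, so $Z$ is regular. ∎

## IV. Compiling quantifiers into wires

Fix a clause system $\Phi$. We construct an architecture $\mathcal A(\Phi)$. All its processes have delay 0, except for *delay lines*. A delay line for $v$ is a process of delay 1 that reads only $v$ and writes one variable. Like every process, it may use any strategy.

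### A. The architecture

**Inputs.** The inputs are the three controls and two *data inputs* $a_p,b_p$ for each proposition $p$. We associate a data input with each literal by setting $e(p)=a_p$ and $e(\neg p)=b_p$.

**Selectors and mixers.** Each of the following variables is written by a process of its own.

- For each proposition $p$ there is a *selector* $w_p$. Its writer reads $a_p$, $b_p$ and $\mathrm{obs}(p)$.
- For each pair $(x,x')$ of the form $(a_p,b_p)$, $(a_{m_i},c_i)$ or $(b_{m_i},c_i)$ there is a *mixer* $z_{x,x'}$. Its writer reads $x$ and $x'$.

The intention is that $w_p$ carries $a_p$ when $p$ is true and $b_p$ otherwise, and that $z_{x,x'}$ carries $x\oplus x'$.

**Tests.** A *test* $T=(H_0,H_1,S_0,S_1,k)$ consists of disjoint sets $H_0,H_1$ of inputs, sets $S_0,S_1$ of inputs, selectors or mixers, and a number $k$. We require that no member of $S_0$ belongs to $H_1$ or has a writer that reads a member of $H_1$. A test adds the following to the architecture:

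- a delay line for each member of $H_1\cup S_1$;
- $k$ *helper* variables, whose writers read all inputs outside $H_1$ and the delay lines for $H_1$;
- a *receiver* process, which reads all inputs outside $H_0\cup H_1$, the members of $S_0$, the delay lines for $S_1$, and the helpers. It writes an output $y_{T,x}$ for each $x\in H_0\cup H_1$.

The test *succeeds* in round $t$ if $y_{T,x}[t]=x[t]$ for all $x\in H_0$ and, when $t\ge1$, also $y_{T,x}[t]=x[t-1]$ for all $x\in H_1$.

The architecture has four kinds of tests. In the first three, $H_1=S_1=\emptyset$.

- **(T1)** For each mixer $z_{x,x'}$ and each $u\in\{x,x'\}$, take $H_0=\{x,x'\}$, $S_0=\{z_{x,x'},u\}$ and $k=0$.
- **(T2)** For each proposition $p$, take $H_0=\{a_p,b_p\}$, $S_0=\{w_p,z_{a_p,b_p}\}$ and $k=0$.
- **(T3)** For each triple $(u_1,u_2,u_3)$ with $u_i\in\{a_{m_i},\,b_{m_i},\,z_{a_{m_i},c_i},\,z_{b_{m_i},c_i}\}$, take
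$$H_0=\bigcup_{i=1}^3\{a_{m_i},b_{m_i},c_i\},\qquad S_0=\bigcup_{i=1}^3\{w_{m_i},u_i\},\qquad k=5.$$
- **(T4)** For each clause with $n$ literals, take $k=n-1$. For each present literal $l$ on $p$, put $e(l)$ in $H_0$ and $w_p$ in $S_0$. For each past literal $\mathbf Yl$ on $p$, put $e(l)$ in $H_1$ and $w_p$ in $S_1$.

The requirement on $S_0$ holds in (T4) because no proposition occurs twice in a clause.

Every output has view $\mathit{In}$. The latency from $x$ to an output of $T$ is 1 if $x\in H_1$, since every path then crosses a delay line. It is 0 otherwise.

### B. Two counting lemmas

Fix a profile, a test $T$ and a round $t$, with $t\ge1$ if $H_1\neq\emptyset$. The *hidden cells* are $x[t]$ for $x\in H_0$ and $x[t-1]$ for $x\in H_1$. Fix all other input values. A *filling* assigns values to the hidden cells. Its *signature* consists of the resulting values $v[t]$ for $v\in S_0$ and $v[t-1]$ for $v\in S_1$.

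**Lemma 3.** *If $T$ succeeds in round $t$ for every filling, then at most $2^k$ fillings have the same signature.*

*Proof.* Nothing that the receiver reads before round $t$ depends on the filling. Indeed, the cells for $H_0$ belong to round $t$, and every path from $H_1$ to the receiver crosses a delay line.

In round $t$, the inputs outside $H_0\cup H_1$ are fixed, and the values of $S_0$ are part of the signature. The delay line for $v\in S_1$ carries a function of $v[0],\dots,v[t-1]$. Of these values, only $v[t-1]$ can vary, and it is part of the signature.

So the signature and the $k$ helper values in round $t$ determine the outputs of the receiver. Since $T$ succeeds, they determine the filling. ∎

The next lemma explains (T3). It distinguishes a selector that follows its control from one that ignores it.

**Lemma 4.** *Let $w(a,b,c)$ be a Boolean function that, for each value of $c$, is $\pm a$ or $\pm b$. Let $u$ range over $a$, $b$, $a\oplus c$ and $b\oplus c$.*

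1. *If the two values of $c$ select different letters, then for every $u$ the largest fibre of $(w,u):\mathbb B^3\to\mathbb B^2$ has size 3.*
2. *Otherwise, for some $u$ it has size 4.*

*Proof.* For fixed $c$, the function $u$ is $\pm a$ or $\pm b$, with the same letter for both values of $c$.

In the first case, $w$ and $u$ use the same letter for exactly one value of $c$. For that value, $(w,u)$ takes two values, twice each. For the other, it takes all four values once. The fibres thus have sizes $3,3,1,1$.

In the second case, $w$ is $a\oplus\varepsilon c\oplus\varepsilon'$ or $b\oplus\varepsilon c\oplus\varepsilon'$ for constants $\varepsilon,\varepsilon'$. So $w=\pm u$ for some $u$, and $(w,u)$ has two fibres of size 4. ∎

We use three controls and five helpers because $3\cdot3\cdot3\le 2^5<4\cdot3\cdot3$.

### C. Correctness of the translation

A *demand* $K$ assigns a first-order definable set $K_\kappa$ of histories to each clause $\kappa$. A labelling *meets* $K$ if each clause $\kappa$ holds at all histories in $K_\kappa$.

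Let $\varphi_K$ be the specification saying that:

- the tests (T1)–(T3) succeed in every round;
- the test of each clause $\kappa$ succeeds in every round in which the control history belongs to $K_\kappa$.

This is a conjunction of first-order conditions, each on one output and the inputs. First-order sentences on infinite words translate effectively into LTL [17], [18]. Hence $\varphi_K$ is a robust LTL specification, computable from $K$.

**Lemma 5 (Translation).**

1. *If a faithful labelling meets $K$, then $\varphi_K$ is realisable in $\mathcal A(\Phi)$. If the labelling is regular, there is a finite-state realisation.*
2. *If $\varphi_K$ is realisable, then some separating labelling meets $K$.*
3. *If a faithful labelling satisfies all clauses everywhere, then $\mathcal A(\Phi)$ is routable. If the labelling is regular, the routing and decoders can be taken finite-state.*
4. *$\mathcal A(\Phi)$ is well-connected.*

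*Proof.* **Part 1.** Let $\lambda$ be the labelling. At control history $h$, let $w_p$ carry $a_p$ if $\lambda_p(h)=1$, and $b_p$ otherwise. This is a strategy because $\lambda_p$ is $\mathrm{obs}(p)$-uniform. Mixers compute exclusive or, and delay lines copy.

In (T1), the receiver knows one of two bits and their sum, so it knows both. The same holds in (T2), where the receiver reads the controls and therefore knows which bit $w_p$ carries.

In (T3), faithfulness makes the signature a fixed function of the nine hidden cells. It is the product of three maps as in Lemma 4(1), so its fibres have at most 27 elements. The five helpers send the rank of the actual filling in its fibre, and the receiver recovers the filling.

In (T4), the helpers and the receiver read all controls, so they can evaluate every literal. If the clause holds, they choose its first true literal. The helpers send the hidden cells of the other $n-1$ literals. The receiver obtains the remaining cell from the selector of the chosen literal, through its delay line if the literal is a past one. In round 0, past literals are true and their cells need not be reported.

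Thus $\varphi_K$ is realised. Apart from bounded buffers, these strategies use memory only to evaluate $\lambda$. They are therefore finite-state if $\lambda$ is regular.

**Part 2.** Fix a profile that realises $\varphi_K$. We first extract a labelling.

Consider a round $t$, with arbitrary controls and all data inputs equal to 0 in the earlier rounds. By (T1) and Lemma 3, the value of a mixer $z_{x,x'}$ in round $t$, together with either $x[t]$ or $x'[t]$, determines both. Flipping either input must therefore flip the mixer, so
$$z_{x,x'}[t]=\pm\,(x[t]\oplus x'[t]),$$
with a sign that depends only on the earlier rounds.

Now fix also the controls of round $t$, obtaining a history $h$. Let $f_{p,h}(a,b)$ be the value $w_p[t]$ when $(a_p[t],b_p[t])=(a,b)$. By (T2) and Lemma 3, the map $(f_{p,h},\,a\oplus b)$ is injective. Hence
$$f_{p,h}(0,0)\ne f_{p,h}(1,1)\qquad\text{and}\qquad f_{p,h}(0,1)\ne f_{p,h}(1,0).$$
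The only such functions are $\pm a$ and $\pm b$. Set $\lambda_p(h)=1$ iff $f_{p,h}=\pm a$. The writer of $w_p$ reads only $a_p$, $b_p$ and $\mathrm{obs}(p)$, so $\lambda_p$ is $\mathrm{obs}(p)$-uniform.

*The labelling is separating.* Fix the rounds before $t$ as above. For each $i$, the value $w_{m_i}[t]$ is a function of $(a_{m_i}[t],b_{m_i}[t],c_i[t])$ that satisfies the hypothesis of Lemma 4. Up to negation, which does not affect fibres, the four choices of $u_i$ in (T3) carry the four functions $u$ of that lemma.

Suppose that for some $i$ both values of $c_i[t]$ select the same letter. Choose $u_i$ so that $(w_{m_i},u_i)$ has a fibre of size 4. For each $j\ne i$, choose $u_j$ so that $(w_{m_j},u_j)$ has a fibre of size at least 3. The three pairs depend on disjoint triples of hidden cells. So in the corresponding test, at least 36 fillings have the same signature. Lemma 3 allows only 32, a contradiction.

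*The labelling meets $K$.* Suppose that a clause $\kappa$ with $n$ literals is false at some $h\in K_\kappa$, and let $t=|h|-1$. If $\kappa$ has a past literal, then $t\ge1$. Fix the controls to $h$, and set all data to 0 except the $n$ hidden cells of the test of $\kappa$. This test must succeed in round $t$ for every filling.

Let $l$ be a present literal of $\kappa$, on a proposition $p$. Since $p$ occurs only once in $\kappa$, both $a_p$ and $b_p$ are 0 before round $t$. So $w_p[t]$ is given by $f_{p,h}$. As $l$ is false, $f_{p,h}$ depends only on the data input other than $e(l)$, which is 0. Hence $w_p[t]$ is independent of the filling. For a past literal on $p$, the same argument one round earlier shows that $w_p[t-1]$ is independent of the filling.

All $2^n$ fillings thus have the same signature. Since $k=n-1$, this contradicts Lemma 3.

**Part 3.** Under the strategies of Part 1, every test succeeds in every round. Each receiver therefore decodes $H_0$ at once and $H_1$ after one round, and it reads all other inputs directly. These are exactly the latencies, so the routing serves every output.

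**Part 4.** To serve the outputs of a test (T4), fix one of its literals, say $l$ or $\mathbf Yl$. Let the corresponding selector always carry $e(l)$, let the delay lines copy, and let the helpers carry the other hidden cells.

To serve any other test, take the faithful labelling in which all propositions except the mirrors are false. Use the strategies of Part 1 for the selectors, the mixers and the helpers of that test.

In both cases, make all remaining internal variables constant. These routings are memoryless. ∎

## V. Undecidability of the classification

### A. Proof of Theorem 2

Let $\Phi_0$ have the mirrors, a proposition $p$ with observation $\{c_1\}$, a proposition $q$ with observation $\{c_2\}$, and the four clauses of $\Gamma$. There are no past literals, so all delays of $\mathcal A(\Phi_0)$ are 0. The architecture is well-connected by Lemma 5(4).

Given a machine $N$, let $K_\gamma$ be the set of histories whose projection on $(c_1,c_2)$ lies in $L^N_\gamma$. A labelling meets $K$ exactly when $\lambda_p$ and $\lambda_q$, read as sets of binary words, form a solution for $N$. By Lemmas 2 and 5, $\varphi_K$ has a finite-state realisation if $N$ accepts, and no realisation if $N$ rejects. An algorithm for either synthesis problem would thus separate accepting from rejecting machines. ∎

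### B. Proof of Theorem 1

We build the labelling problem for $M$ into a clause system, using $c_3$ as a reset signal. A proposition $g$ that observes nothing allows a labelling to give up on this problem. Giving up activates a copy of $\Phi_0$.

**Constructing the clause system.** Take a deterministic automaton over $\mathbb B^2$ with state set $S$, initial state $s_0$ and transition function $\delta$. Choose it so that each $L^M_\gamma$ is recognised by some set $F_\gamma\subseteq S$ of final states. Besides the mirrors, $\Phi_M$ has the following propositions.

| Proposition | $p$ | $q$ | $r_s$ for $s\in S$ | $g$ | $\hat p$ | $\hat q$ |
|---|---|---|---|---|---|---|
| Observation | $\{c_1,c_3\}$ | $\{c_2,c_3\}$ | $C$ | $\emptyset$ | $\{c_1\}$ | $\{c_2\}$ |

For $\alpha\in\mathbb B^2$, let $\mathrm{ne}_\alpha$ be the disjunction of two present literals that expresses $(m_1,m_2)\ne\alpha$. For all $\alpha\in\mathbb B^2$, $s\in S$ and $\gamma\in\Gamma$, the clauses are:

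- **(C1)** $\neg m_3\vee\mathrm{ne}_\alpha\vee r_{\delta(s_0,\alpha)}$;
- **(C2)** $m_3\vee\mathrm{ne}_\alpha\vee\mathbf Y\neg r_s\vee r_{\delta(s,\alpha)}$;
- **(C3)** $g\vee\neg r_s\vee\gamma(p,q)$, provided $s\in F_\gamma$;
- **(C4)** $\mathbf Y\neg g\vee g$ and $\mathbf Yg\vee\neg g$;
- **(C5)** $\neg g\vee\gamma(\hat p,\hat q)$.

A proposition may occur twice in (C2) or (C4). To comply with Definition 2, replace each proposition $x$ under $\mathbf Y$ by a fresh copy $x'$ with the same observation, and add:

- **(C0)** $\neg x\vee x'$ and $x\vee\neg x'$.

All labellings below satisfy (C0) everywhere, so we identify $x'$ with $x$.

Let $\mathcal A_M=\mathcal A(\Phi_M)$. By Section IV, it is well-connected and has the required delays and views.

**The case where $M$ does not reject.** Let $(P,Q)$ be a solution for $M$. Define a faithful labelling in which $g$, $\hat p$ and $\hat q$ are always false. As long as $c_3$ has never been 1, let $p$, $q$ and all $r_s$ be false too.

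Otherwise, let $(u,v)$ be the values of $(c_1,c_2)$ from the last round with $c_3=1$ to the current round, inclusive. Make $p$ true iff $u\in P$, and $q$ true iff $v\in Q$. Make $r_s$ true iff the automaton reaches $s$ on $(u,v)$.

This labelling respects the observations. Clauses (C1) and (C2) hold by construction, (C3) holds because $(P,Q)$ is a solution, and (C4) and (C5) hold because $g$ is always false. By Lemma 5(3), $\mathcal A_M$ is routable. By Proposition 1, its synthesis problem is decidable.

If $M$ accepts, we can take $P$ and $Q$ regular. The labelling is then regular, and the finite-state parts of Lemma 5(3) and Proposition 1 apply. This proves item 1.

**The case where $M$ rejects.** We first claim that every separating labelling that satisfies (C0)–(C4) everywhere makes $g$ always true.

By Lemma 1, we may assume that the labelling is faithful. The value of $g$ depends only on the round, so by (C4) it is constant. Suppose it is false. Consider the histories whose third component has the form $10\cdots0$. On these, $p$ depends only on the first component and $q$ only on the second, so they define sets $P,Q\subseteq\mathbb B^+$.

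By (C1), (C2) and induction on length, $r_s$ holds at $(u,v,10\cdots0)$ whenever the automaton reaches $s$ on $(u,v)$. By (C3), the pair $(P,Q)$ is then a solution for $M$. This contradicts Lemma 2 and proves the claim.

Now let $N$ be any machine, and define a demand $K$ as follows. Clauses (C0)–(C4) are demanded at all histories. The clause (C5) for $\gamma$ is demanded at the histories whose projection on $(c_1,c_2)$ lies in $L^N_\gamma$.

Suppose that $N$ accepts. Interpret $\hat p$ and $\hat q$ by a regular solution for $N$, interpret the mirrors faithfully, and make all other propositions always true. This regular labelling meets $K$. By Lemma 5(1), $\varphi_K$ has a finite-state realisation.

Suppose next that $\varphi_K$ is realisable. By Lemma 5(2), a separating labelling meets $K$. By the claim, it makes $g$ always true. By (C5), $\hat p$ and $\hat q$ then form a solution for $N$, so $N$ does not reject.

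An algorithm for either synthesis problem of $\mathcal A_M$ on robust LTL specifications would therefore separate accepting from rejecting machines. So both problems are undecidable. By Proposition 1, $\mathcal A_M$ is not routable. This proves item 2. ∎

### C. Unit delays

Theorem 1 and Corollary 1 also hold when every process has delay 1. Give delay 1 to every process of $\mathcal A(\Phi)$, and renumber rounds as follows. For selectors, mixers, helpers and the delay lines for $S_1$, read round $t+1$ as round $t$. For outputs, read round $t+2$ as round $t$. Inputs and the delay lines for $H_1$ keep their numbering.

After this change, all dependencies are as in Section IV, except that a receiver sees one further round of the inputs that it reads directly. When it reports on round $t$, these extra values belong to round $t+1$ and are not hidden cells. Lemma 3 therefore still holds, and so does Lemma 5, with the outputs in $\varphi_K$ shifted by two rounds.

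The latencies become 1 for directly read inputs, 2 for the other members of $H_0$, and 3 for the members of $H_1$. The routings of Lemma 5 attain them. Proposition 1 allows arbitrary delays, so the rest of the proof is unchanged.

## VI. Outlook

We have shown that the information-fork criterion has no effective counterpart for external specifications. Hierarchical observation still gives decidability, but whether the internal wires of a network can supply the outputs with such observations is itself undecidable. The same construction shows that it is undecidable whether an acyclic binary network with delays can deliver all inputs to all receivers at minimal latency, when its nodes have memory.

The classification of architectures in which *all* delays are 0 remains open. Theorem 2 covers this subclass, but the proof of Theorem 1 does not: without delays, repeating the round-0 behaviour of a routing that serves all outputs gives a memoryless one. It would also be interesting to know whether some architecture has an undecidable finite-state synthesis problem that is strictly easier than the halting problem.
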